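\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=28mm]{geometry}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
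\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Galois groups that force $p$-Selmer growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartel has shown that for many semistable elliptic curves of positive rank with no $p$-torsion in the Tate--Shafarevich group, the $p$-Selmer group grows in every extension with certain Galois groups. We remove the assumptions on the reduction, the rank and the Tate--Shafarevich group. If $p\geq7$, and an elliptic curve over a number field has non-zero $p$-Selmer group and no rational point of order $p$, then its $p$-Selmer group grows in every non-cyclic Galois $p$-extension. We show that this is false for $p=2,3,5$, and for cyclic extensions. We also treat Galois groups that are not $p$-groups, and we determine exactly which semistable curves over $\Q$ with non-zero $2$-Selmer group and no $2$-torsion have $2$-Selmer growth in every bi-quadratic field.
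\end{abstract}

\maketitle

\section{Introduction}

In \cite{Bar}, Bartel discovered that the Galois group of an extension can by itself force a Selmer group to grow. Let $E$ be an elliptic curve over a number field $K$, and write $S^p(E/K)$ for its $p$-Selmer group. We say that this group \emph{grows} in $F/K$ if $\#S^p(E/F)>\#S^p(E/K)$. The notation $C_p\rtimes C_m$ will always mean that $m\geq2$ and that the action is faithful, and $D_{2p}=C_p\rtimes C_2$.

Suppose that $E$ is semistable, has positive rank, and satisfies $E(K)[p]=\sha(E/K)[p]=0$. By \cite[Theorem 1.1(3)]{Bar}, the $p$-Selmer group then grows in every extension with Galois group $C_p\times C_p$ or $C_p\rtimes C_q$, $q$ prime, provided that for the groups of even order the rank exceeds a certain number of places of non-split multiplicative reduction.

In the opposite direction, Mazur and Rubin \cite{MR18} construct cyclic $p$-extensions in which $E$ gains no points. Pathak and Ray \cite{PR} show that if $p\geq5$, $S^p(E/\Q)=0$ and the mod $p$ representation is surjective, then every $p$-group is realised by an extension of $\Q$ without $p$-Selmer growth. Growth caused by suitably chosen ramification is studied in \cite{Brau,Ces}.

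These results suggest that, in the absence of $p$-torsion, a non-zero $p$-Selmer group might grow in every non-cyclic $p$-extension, whatever the curve and whatever the ramification. We shall prove that this is true precisely when $p\geq7$.

\begin{theorem}\label{thm:main}
Let $E/K$ be an elliptic curve over a number field, and $p$ a prime with $S^p(E/K)\neq0$. Let $F/K$ be a finite Galois extension with $E(F)[p]=0$, let $G$ be its Galois group, and let $P$ be a Sylow $p$-subgroup of $G$. Then $\#S^p(E/F)>\#S^p(E/K)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $p\geq7$, and $P$ is not cyclic;
\item $p=5$, $P$ is not cyclic, and $\#P>25$;
\item $p\leq3$, $E$ is semistable at the places above $p$, and $P$ has no cyclic subgroup of index at most $p$;
\item $P$ is cyclic, and $[N_G(P):C_G(P)]\geq6$.
\end{enumerate}
If $E$ is semistable, then one may allow all odd $p$ in (a), and replace $6$ by $3$ in (d).
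\end{theorem}

When $G$ is a $p$-group, the condition $E(F)[p]=0$ is equivalent to $E(K)[p]=0$. The conclusion implies that either $E(F)\supsetneq E(K)$ or $\#\sha(E/F)[p]>\#\sha(E/K)[p]$. No Tate--Shafarevich group is assumed to be finite.

The next theorem covers all the groups of \cite{Bar}, including the small ones. Let $\Delta$ be the discriminant of a model of $E$, and $k_v$ the residue field at $v$. Let $\Sigma_G$ be the set of places $v$ of non-split multiplicative reduction such that
\[
\begin{cases}
\ord_v\Delta\text{ is even and }\Delta\notin K_v^{\times2}&\text{if }G\cong C_2\times C_2,\\
v\mid p\text{ or }\#k_v\equiv-1\pmod p&\text{if }G\cong D_{2p},\ p\text{ odd},
\end{cases}
\]
and put $\Sigma_G=\emptyset$ for all other $G$. Dimensions are over $\F_p$.

\begin{theorem}\label{thm:small}
Let $E/K$ be an elliptic curve over a number field, $p$ a prime, and $G$ either $C_p\times C_p$ or $C_p\rtimes C_m$. If
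\[
\dim S^p(E/K)>\#\Sigma_G+\sum_{v\ \mathrm{additive}}\dim E(K_v)/pE(K_v),
\]
then the $p$-Selmer group grows in every $G$-extension $F/K$ with $E(F)[p]=0$.
\end{theorem}

This contains \cite[Theorem 1.1(3)]{Bar}, because growth is automatic when $E(K)[p]=\sha(E/K)[p]=0$ and $E(F)[p]\neq0$. In several cases we can give necessary and sufficient conditions. As usual, $E_0$ denotes the points of non-singular reduction.

\begin{theorem}\label{thm:iff}
Let $E/K$ be an elliptic curve over a number field with $S^p(E/K)\neq0$.
\begin{enumerate}[(1)]
\item Suppose that $p\geq7$, or that $p=5$ and $K=\Q$. Suppose also that the mod $p$ representation of $E$ is surjective, and let $G$ be a finite $p$-group. Then the $p$-Selmer group grows in every $G$-extension of $K$ if and only if $G$ is not cyclic.
\item Let $K=\Q$, and suppose that either
\begin{itemize}
\item $p=2$, $E$ is semistable, $E(\Q)[2]=0$, and $\Sigma=\Sigma_{C_2\times C_2}$; or
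\item $p=3$, $E$ is semistable at $3$, $E[3]$ is irreducible, and $\Sigma$ is the set of primes $\ell\equiv1\pmod3$ of additive reduction with Tamagawa number $3$.
\end{itemize}
Then the $p$-Selmer group grows in every $C_p\times C_p$-extension of $\Q$ if and only if the natural map
$S^p(E/\Q)\to\bigoplus_{\ell\in\Sigma}E(\Q_\ell)/E_0(\Q_\ell)$ is not injective.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:counter}
In each row of the following table we have $E(F)[p]=0$ and $S^p(E/F)=S^p(E/K)\neq0$, as we verify in \S\ref{sec:examples}.
\begin{center}\small
\begin{tabular}{c|l|c|l|c}
$p$&$E$&$K$&$F$&$G$\\\hline
2&$y^2+y=x^3-x^2-2x+2$&$\Q$&$\Q(\sqrt5,\sqrt{-3})$&$C_2\times C_2$\\
3&$y^2=x^3-7x^2+49$&$\Q$&degree $9$ subfield of $\Q(\mu_{91})$&$C_3\times C_3$\\
5&$y^2+y=x^3+1$&$\Q(\sqrt{-3})$&$5$-ray class field modulo $25$&$C_5\times C_5$\\
5&$y^2+y=x^3+1$&$\Q$&a quintic extension of $\Q(\sqrt{-15})$&$D_{10}$
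\end{tabular}
\end{center}
Thus Theorem \ref{thm:main}(a) fails for every $p<7$, and the bound in (b) is sharp. The last three rows also show that semistability cannot simply be deleted from the statement of Bartel's theorem.
\end{example}

\begin{example}
The curve with Cremona label 389a1 has rank $2$, admits no rational isogeny of prime degree, and has split multiplicative reduction at its only bad prime. A point of order $p$ over a $C_p\times C_p$- or $C_p\rtimes C_m$-extension would give a rational $p$-isogeny. So Theorem \ref{thm:small} gives growth in all these extensions for all $p$, which in \cite{Bar} depended on the triviality of $\sha(E/\Q)$. For 37a1, which has rank $1$ and one non-split prime, the dihedral case of \cite{Bar} does not apply. Theorem \ref{thm:small} gives growth in all $D_{2p}$-extensions for $p\neq19,37$.
\end{example}

We do not know whether semistability above $p$ is needed in Theorem \ref{thm:main}(c), or whether the constant $6$ in (d) is optimal. We prove nothing new about curves with a $K$-rational point of order $p$, which are allowed in parts (1) and (2) of \cite[Theorem 1.1]{Bar}.

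The proof in \cite{Bar} compares regulators and Tamagawa numbers in a Brauer relation. We work instead with cokernels of local norm maps, in the tradition of Mazur \cite{Maz} and Kramer \cite{Kra}. In Section \ref{sec:global} we show that a Selmer group that does not grow is a direct sum of such cokernels, taken at places of a very special kind. In Section \ref{sec:local} we show that these places rarely exist, and deduce Theorem \ref{thm:small}. Section \ref{sec:groups} proves Theorem \ref{thm:main}, and the last section constructs extensions without growth.

\section{Local norms and the transfer}\label{sec:global}

Throughout this section, $F/K$ is a Galois extension of number fields with group $G$, and $E(F)[p]=0$. We abbreviate $S^p(E/L)$ to $S(L)$. By inflation--restriction, $H^1(F^H,E[p])=H^1(F,E[p])^H$ for all $H\leq G$. So $S(K)\subseteq S(L)\subseteq S(F)$ for every intermediate field $L$, and if there is no growth in $F/K$, then all these groups coincide.

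For a place $v$ of $K$ put $L_v=L\otimes_KK_v$, so that $E(L_v)=\bigoplus_{w\mid v}E(L_w)$. For $K\subseteq L\subseteq L'\subseteq F$ define
\[
Q_v(L'/L)=\frac{E(L_v)}{pE(L_v)+N_{L'/L}E(L'_v)},\qquad
\lambda_{L'/L}\colon S(L)\longrightarrow\bigoplus_vQ_v(L'/L),
\]
where $\lambda_{L'/L}$ is induced by localisation. The term $pE(L_v)$ is redundant if $[L':L]=p$. In an unramified extension of local fields the norm is surjective on $E_0$ (see \cite[\S4]{Maz}). Hence
\begin{equation}\label{eq:unr}
Q_v(L'/L)\text{ is a quotient of }E(L_v)/E_0(L_v)\text{ if $L'/L$ is unramified above $v\nmid\infty$.}
\end{equation}
In particular, almost all $Q_v$ vanish.

Put $\cH(L)=\bigoplus_wH^1(L_w,E)[p]$, the sum running over all places of $L$, and write $^*$ for the $\F_p$-dual. Local Tate duality identifies $H^1(L_w,E)[p]$ with $(E(L_w)/pE(L_w))^*$. Restriction is adjoint to the norm, and corestriction to the inclusion. Therefore
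\begin{equation}\label{eq:dual}
\Big(\bigoplus_vQ_v(F/K)\Big)^*=\ker\big(\res\colon\cH(K)\to\cH(F)\big).
\end{equation}
Global duality \cite[Lemma I.6.15]{ADT} gives the exact sequence
\begin{equation}\label{eq:CPT}
0\longrightarrow S(L)\longrightarrow H^1(L,E[p])\xrightarrow{\ \loc\ }\cH(L)\xrightarrow{\ \pi_L\ }S(L)^*\longrightarrow0.
\end{equation}
Surjectivity of $\pi_L$ says that an everywhere locally trivial class in $H^1(L,E[p])$ is zero. To see this, note that by Chebotarev's theorem such a class is inflated from $\Gal(L(E[p])/L)$ and vanishes on all cyclic subgroups of that group, among which is a Sylow $p$-subgroup.

The restriction of $\pi_K$ to the group \eqref{eq:dual} is the dual map $\lambda_{F/K}^*$. This gives the following standard description of Galois descent; compare \cite{Kra,Brau,Pat}.

\begin{lemma}\label{lem:descent}
The map $\lambda_{F/K}$ is surjective if and only if $S(F)^G=S(K)$.
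\end{lemma}
\begin{proof}
The group $S(F)^G$ is the preimage of \eqref{eq:dual} in $H^1(K,E[p])$. So $S(F)^G/S(K)\cong\ker\lambda_{F/K}^*$ by \eqref{eq:CPT}.
\end{proof}

For the rest of this section, let $G$ be $C_p\times C_p$ or $C_p\rtimes C_m$. We will repeatedly use the following property of these groups: \emph{every subgroup $U$ of order $p$ is normal, and the transfer $G\to U$ is trivial}. In the first case the transfer is $g\mapsto g^p$, and in the second $G^{\rm ab}$ has order prime to $p$.

\begin{proposition}\label{prop:bij}
If $S(F)=S(K)$, then $\lambda_{F/K}$ is bijective.
\end{proposition}
\begin{proof}
Write $S=S(F)=S(K)$, a trivial $G$-module. By Lemma \ref{lem:descent}, it suffices to show that $\lambda_{F/K}^*$ is onto. Let $\xi\in S^*$, choose $y\in\cH(F)$ with $\pi_F(y)=\xi$, and fix $U\leq G$ of order $p$. The element $\sum_{u\in U}uy$ maps to $p\xi=0$, so it equals $\loc(z)$ for some $z\in H^1(F,E[p])$. Since $\loc(z)$ is fixed by $U$, the formula $h(u)=uz-z$ defines a homomorphism $h\colon U\to S$.

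Let $g_i$ be coset representatives for $G/U$, and put $z'=\sum_ig_iz$. Given $g\in G$, write $gg_i=g_{j(i)}u_i$ with $u_i\in U$. Then
\[
gz'-z'=\sum_ig_{j(i)}h(u_i)=h\Big(\prod_iu_i\Big)=0,
\]
because $\prod_iu_i$ is the transfer of $g$. Thus $z'=\res(z_0)$ for some $z_0\in H^1(K,E[p])$. As $\loc(z')=\sum_{g\in G}gy=\res(\cores y)$, the element $\cores(y)-\loc(z_0)$ lies in the group \eqref{eq:dual}. Its image under $\pi_K$ is $\pi_K(\cores y)=\xi$.
\end{proof}

\begin{definition}
A place $v$ of $K$ is \emph{exceptional} for $F/K$ if $Q_v(F/K)\neq0$ and
\begin{equation}\label{eq:A}
E(L_v)=E(K_v)+N_{F/L}E(F_v)\quad\text{for all }L=F^U\text{ with }\#U=p.
\end{equation}
\end{definition}

\begin{corollary}\label{cor:sum}
If $S(F)=S(K)$, then $\lambda_{F/K}$ is an isomorphism
\[
S(K)\cong\bigoplus_{v\ \mathrm{exceptional}}Q_v(F/K).
\]
\end{corollary}
\begin{proof}
For each $L=F^U$, the map $\lambda_{F/L}$ is onto by Lemma \ref{lem:descent}, and its source is $S(K)$. So \eqref{eq:A} holds at every place. Now apply Proposition \ref{prop:bij}.
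\end{proof}

\begin{lemma}\label{lem:layer}
Let $v$ be exceptional. Then $F_v$ is a field, and in particular $v$ is finite. Moreover:
\begin{enumerate}[(1)]
\item if $G=C_p\times C_p$, then $Q_v(F/K)=Q_v(L/K)$ whenever $[L:K]=p$;
\item if $G=C_p\rtimes C_m$ and $M=F^{C_p}$, then $G$ acts trivially on $Q_v(F/M)$, and this group surjects onto $Q_v(F/K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply $N_{L/K}$ to \eqref{eq:A}. It follows that $v$ splits in no $L$, so $F_v$ is a field. In (2), the action is trivial by \eqref{eq:A}, and $N_{M/K}$ induces a surjection because $p\nmid m$. The non-zero group $Q_v(F/M)$ is a direct sum over the places of $M$ above $v$, and $G$ permutes the summands transitively. So there is only one such place, and it cannot split in $F$.
\end{proof}

\section{Bi-cyclic and metacyclic extensions}\label{sec:local}

Let $G$ be $C_p\times C_p$ or $C_p\rtimes C_m$, and let $v$ be exceptional. In this section we drop $v$ from the notation. Thus $F/K$ is a $G$-extension of local fields, and $k$ is the residue field of $K$. For an intermediate field $L$, we write $k_L$ for its residue field, $\ord_L$ for its normalised valuation extended to $\bar K$, and $A(L)$ for the pro-$p$ part of the profinite group $E(L)$.

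\begin{proposition}\label{prop:local}
An exceptional place satisfies the conditions in the following table, where a dash marks a case that cannot occur. In the non-split multiplicative case, $\dim Q(F/K)=1$.
\begin{center}\small\upshape
\begin{tabular}{l|c|c}
reduction of $E$&$G=C_p\times C_p$&$G=C_p\rtimes C_m$\\\hline
good or split mult.&---&---\\\hline
non-split mult.&\begin{tabular}{c}$p=2$, $\ord_K\Delta$ even, $\Delta\notin K^{\times2}$,\\$F/K$ not totally ramified\end{tabular}&\begin{tabular}{c}$m=2$, and either $v\mid p$\\or $\#k\equiv-1\bmod p$\end{tabular}\\\hline
additive, $v\nmid p$&$p\leq3$&$p=3$\\\hline
additive, $v\mid p$&\begin{tabular}{c}$p\leq3$; or $p=5$, Kodaira type II,\\and $F/K$ totally ramified\end{tabular}&$m\leq5$
\end{tabular}
\end{center}
\end{proposition}

Theorem \ref{thm:small} follows from this proposition by taking dimensions in Corollary \ref{cor:sum}. The proof of the proposition occupies the rest of the section.

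\subsection{First reductions}\label{sec:first}
Suppose that $G=C_p\times C_p$ and that $F/K$ is not totally ramified, as is automatic if $v\nmid p$. By Lemma \ref{lem:layer}(1) and \eqref{eq:unr}, $Q(F/K)$ is a quotient of $E(K)/E_0(K)$. So the reduction is not good, and it can be additive only if $p\leq3$.

Suppose that $G=C_p\rtimes C_m$, and let $M=F^{C_p}$. The inertia group contains $[G,G]=C_p$. Assume that $v\nmid p$. The wild inertia group is then normal of order prime to $p$, hence trivial. So the inertia group is cyclic, hence equal to $C_p$, and $\#k$ has order $m$ modulo $p$. If the reduction is additive, then $A(K)=0$ unless $p=3$.

If the reduction $\tilde E$ is good, then $Q(F/M)=\tilde E(k_M)/p\tilde E(k_M)$, which has the same composition factors as $\tilde E(k_M)[p]$. By Lemma \ref{lem:layer}(2), Frobenius has the eigenvalue $1$ on $\tilde E[p]$, so its other eigenvalue is $\#k$. But then $\tilde E[p]\subseteq\tilde E(k_M)$, and $Q(F/M)$ has a non-trivial composition factor, contradicting the same lemma.

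\subsection{Potentially multiplicative reduction}
Let $E$ be the twist of the Tate curve with parameter $q$ by a character $\eta$ with $\eta^2=1$. In local class field theory the inclusion $K^\times\subset L^\times$ corresponds to the transfer. So
\begin{equation}\label{eq:transfer}
K^\times\subseteq N_{F/L}F^\times\quad\text{for }L=F^U,\ \#U=p.
\end{equation}
If $\eta=1$, then $Q(F/L)=L^\times/q^\Z N_{F/L}F^\times$ therefore has order $p$, and $E(K)$ maps to zero in it. This contradicts \eqref{eq:A}.

Let $\eta\neq1$ cut out $K'$, and let $p$ be odd. Let $L_1/L_0$ be the extension $L/K$ or $F/M$ of Lemma \ref{lem:layer}. Then $Q(L_1/L_0)$ is a trivial Galois module that surjects onto $Q(F/K)$. As $p$ is odd, it embeds in $Q(L_1K'/L_0K')$. By the reciprocity map, the latter is a quotient of $\Gal(L_1/L_0)\otimes\eta$, with the conjugation action on the first factor. Hence $\dim Q(F/K)=1$, and the conjugation action is given by $\eta$. This forces $G=D_{2p}$, and if $v\nmid p$, then $\#k\equiv-1\pmod p$ by \S\ref{sec:first}.

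Finally, let $p=2$ and let the reduction be non-split multiplicative. Let $M/K$ be the unramified quadratic extension, with conjugation $x\mapsto\bar x$. For $L/K$ totally ramified we have
\[
E(L)=\{x\in(LM)^\times:x\bar x\in q^\Z\}/q^\Z.
\]
The norm $E(LM)\to E(L)$ is induced by $\nu(x)=x/\bar x$, and $\nu$ maps $(LM)^\times$ onto $E_0(L)$ with kernel $L^\times$. Also, $q\equiv\Delta$ modulo squares. In the next lemma, which is close to the computations of \cite{Kra}, we do not assume that the place is exceptional.

\begin{lemma}\label{lem:nonsplit}
Let $F=LM$, with $L/K$ ramified quadratic. Then $Q(M/K)=E(K)/E_0(K)$ and $\#Q(F/M)=2$. The map $E(K)\to Q(F/M)$ kills $E_0(K)$, and it is onto if and only if $\ord_K\Delta$ is even and $\Delta\notin N_{L/K}L^\times$.
\end{lemma}
\begin{proof}
The first claim follows from the description of $\nu$. The map $x\mapsto x\bar x$ identifies $M^\times/N_{F/M}F^\times$ with $K^\times/N_{L/K}L^\times$ and kills $q$, so both groups are $Q(F/M)$. The image of $E(K)$ in the second group is generated by $q$ if $\ord_Kq$ is even, and is trivial otherwise.
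\end{proof}

This gives the entry in the table when $M\subset F$. Suppose instead that $F/K$ is totally ramified, and let $L$ be a quadratic subfield. Choose $x\in LM$ with $x\bar x=q$. Then $x$ generates both $E(L)/E_0(L)$ and $E(F)/E_0(F)$, which have order $2$.

The group $\mathcal N=N_{FM/LM}(FM)^\times$ has index $2$ in $(LM)^\times$. It contains $L^\times$ and $M^\times$, by \eqref{eq:transfer} applied to $FM/L$ and $FM/M$. It also contains $x$, because $x\bar x\in K^\times\subseteq N_{F/L}F^\times$. Since $N_{F/L}x=x^2=\nu(x)$ in $E(L)$, we get $N_{F/L}E(F)=\nu(\mathcal N)$. This group has index $4$ in $E(L)$ and contains $E_0(K)=\nu(M^\times)$. As $[E(K):E_0(K)]\leq2$, this contradicts \eqref{eq:A}.

\medskip
In the cases that remain, $v\mid p$, the reduction is potentially good, and it is good if $p\leq3$. By \S\ref{sec:first} we may assume that $F/K$ is totally ramified if $G=C_p\times C_p$. For both groups, $F/F^U$ is then totally ramified whenever $\#U=p$.

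\subsection{Potentially ordinary reduction}
The curve has good reduction over a Galois extension $K'/K$ of degree prime to $p$. Let $E_1\subset E(\bar K)$ be the kernel of reduction on the good model, and let $D=(E(\bar K)/E_1)[p^\infty]$. For $K\subseteq L\subseteq F$, the sequence of Galois invariants
\[
0\longrightarrow E_1(L)\longrightarrow A(L)\longrightarrow D(L)\longrightarrow0
\]
is exact, since it is exact over $LK'$ and $p\nmid[LK':L]$. The group $D(L)$ is finite.

We recall the usual cohomological description of $E_1(L)$; compare \cite[\S2]{Gre}. The Kummer map $E_1(L)\to H^1(L,T_pE_1)$ is injective with torsion-free cokernel. Both sides have $\Z_p$-rank $[L:\Q_p]$, by the local Euler characteristic formula, so it is an isomorphism. By the Weil pairing and local duality, $E_1(L)$ is thus Pontryagin dual to $H^1(L,D)$.

Now let $L=F^U$ with $\#U=p$. Since $FK'/LK'$ is totally ramified, $D(F)=D(L)$. So \eqref{eq:A} gives $D(L)=D(K)+pD(L)$, whence $D(F)=D(K)$ and $A(F)=A(K)+E_1(F)$. Substituting this into \eqref{eq:A}, we obtain
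\[
E_1(L)=E_1(K)+N_{F/L}E_1(F).
\]
Dually, corestriction from $H^1(U,D(F))=\Hom(U,D(F))$ to $\Hom(G,D(F))$ is injective. But this map is composition with the transfer, so it is zero. Hence $D(F)=0$. The cokernel of the norm $A(F)\to A(K)$ is then dual to $H^1(G,D(F))=0$, and the place is not exceptional.

\subsection{Potentially supersingular reduction}\label{sec:ss}
Take a minimal equation for $E/K$, in short Weierstrass form if $p\geq5$. Let $\delta\in\{0,2,3,4,6,8,9,10\}$ be the valuation of its discriminant. Put $u=\varpi^{\delta/12}$, where $\varpi$ is a uniformiser of $K$. The coordinates $x/u^2$, $y/u^3$ define a model with good supersingular reduction. Its formal group has parameter $z=-ux/y$, and the coefficients in degree $d$ of the group law are integral elements of $u^{1-d}K$. The reduced curve has no $p$-torsion, so $z$ identifies $A(L)$ with $\{z\in uL:\ord_Lz>0\}$.

Let $\eps_L\in(0,1]$ be the least positive value of $\ord_L$ on $uL$. Then
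\[
\eps_L\equiv e(L/K)\,\delta/12\pmod\Z,\qquad \eps_L\in\tfrac14\Z\cup\tfrac16\Z .
\]
The valuation filters $A(L)$, with one graded piece, isomorphic to $k_L$, at each \emph{level} $\eps_L+j$, $j\geq0$. Put $A^+(L)=\{z\in A(L):\ord_Lz>\eps_L\}$.

Let $L'/L$ be a ramified cyclic extension of degree $p$, where $L\supseteq K$, and let $s\geq1$ be its ramification break. Put $\eps=\eps_L$ and $\eps'=\eps_{L'}$. For $z=ut$ with $t\in L'$, write $\Tr z=u\Tr_{L'/L}t$ and $\Nm z=u^pN_{L'/L}t$. Following Hazewinkel \cite{Haz}, we sort the monomials in the formal sum of $p$ variables into orbits under cyclic permutation. This gives
\begin{equation}\label{eq:haz}
N_{L'/L}(z)=\Tr(z+z_1)+\sum_{i\geq1}a_i(\Nm z)^i\qquad(z\in A(L')),
\end{equation}
where $z_1\in uL'$ has larger valuation than $z$, the $a_i\in u^{1-pi}K$ are integral, and $[p](X)\equiv\sum_ia_iX^{pi}\pmod p$. Put $\alpha=\min(\ord_La_1,\ord_Lp)$. By supersingularity, $\alpha>0$. Modulo $(p,a_1)$, the series $[p](X)$ is a power series in $X^{p^2}$, so $\ord_La_i\geq\alpha$ for $i<p$. Again, the next lemma does not assume that the place is exceptional.

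\begin{lemma}\label{lem:ss}
Suppose that $(p,\eps)\neq(5,\frac56)$. If $\eps=s=1$ or $\alpha+\eps'\leq\eps$, then $N_{L'/L}A(L')=A(L)$. Otherwise $N_{L'/L}A(L')\subseteq A^+(L)$, with equality if $s=1$.
\end{lemma}
\begin{proof}
Our assumptions imply that $p\eps'>\eps$, and that either $\eps=\eps'=1$ or $\eps<(p-1)/p$. Put $\theta(n)=(n+(p-1)s)/p$. Let $\ord_{L'}z\geq n$, where $n$ is a level of $A(L')$. Then the terms of \eqref{eq:haz} satisfy
\[
\ord_L\Tr z\geq\theta(n),\qquad\ord_L\Tr z_1>\theta(n),\qquad
\ord_La_i(\Nm z)^i\geq\begin{cases}\alpha+in,&i<p,\\pn,&i\geq p.\end{cases}
\]
Moreover, if $\theta(n)$ is a level of $A(L)$, then $\Tr$ maps the set of these $z$ onto the graded piece at that level. The statements about the trace follow from \cite[V, \S3, Lemma 4]{Ser}.

We have $\theta(\eps')>\eps$ unless $\eps=s=1$. So if neither condition of the lemma holds, all terms have valuation greater than $\eps$, and the norms lie in $A^+(L)$. By completeness, the remaining claims can be checked on graded pieces.

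Let $s=1$, and let $\mu\geq1$ be a level of $A(L)$. Take $n=p\mu-p+1\geq\mu$. Then $\theta(n)=\mu$, and all terms other than $\Tr z$ have valuation greater than $\mu$. So the norms cover the piece at level $\mu$. This proves both claims concerning $s=1$.

Suppose that $\alpha+\eps'\leq\eps$. Then $\eps<1$, and $\alpha=\ord_La_1\equiv\eps-\eps'\pmod\Z$, so $\alpha+\eps'=\eps$. Given a level $\mu=\eps+j$, define $n_1,n_2\in\eps'+\Z$ by $\theta(n_1)=\alpha+n_2=\mu$. Then
\[
n_1-n_2=(p\eps-\eps')+(p-1)(j-s)\neq0,
\]
because $0<p\eps-\eps'<p-1$. Take $n=\max(n_1,n_2)\geq\eps'+j$, so that $pn>\mu$. Up to terms of valuation greater than $\mu$, the norm is $\Tr z$ if $n=n_1$, and $a_1\Nm z$ if $n=n_2$. Either map covers the piece at level $\mu$, the second because $k_L$ is perfect.
\end{proof}

We now finish the proof of Proposition \ref{prop:local}. First let $G=C_p\times C_p$, and suppose that $(p,\delta)\neq(5,2)$. Let $[L:K]=p$. Then $(p,\eps_L)\neq(5,\frac56)$. Also $p\eps_K>1$, so $A(K)\subseteq A^+(L)$. By \eqref{eq:A}, the extension $F/L$ satisfies one of the two conditions of Lemma \ref{lem:ss}. The second would require $p\geq5$ and $\alpha<\frac56$, whereas $\ord_Ka_1\geq\frac16$ gives $\alpha\geq\frac p6$. So $\eps_L=1$, and $F/L$ has break $1$, for every $L$.

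It follows that $\eps_K=1$, and that the lower ramification groups are $G_1=G$ and $G_2=1$. Hence $L/K$ also has break $1$. Lemma \ref{lem:ss} now gives $Q(L/K)=0$, contradicting Lemma \ref{lem:layer}(1).

Next let $G=C_p\rtimes C_m$ and $M=F^{C_p}$. Suppose that the reduction is good, or that $m\geq6$, in which case $p\geq7$. Since $Q(F/M)\neq0$, Lemma \ref{lem:ss} shows that the norms from $F$ lie in $A^+(M)$. By \eqref{eq:A}, the map $A(K)/A^+(K)\to A(M)/A^+(M)$ is onto. So $k_M=k$ and $m\eps_K=\eps_M\leq1$. The only possibility is $m=6$ and $\delta=2$. But then $p\equiv1\pmod6$ and the reduced curve has $j$-invariant $0$, so it is ordinary. This contradiction completes the proof.\qed

\section{Passage to arbitrary Galois groups}\label{sec:groups}

We return to number fields and prove Theorem \ref{thm:main}. Suppose that $E(F)[p]=0$ and $S(F)=S(K)\neq0$. The same then holds for every Galois extension $L'/L$ with $K\subseteq L\subseteq L'\subseteq F$. As in \cite[\S4]{Bar}, we may therefore pass to subquotients of $G$. By Corollary \ref{cor:sum}, each subquotient $C_p\times C_p$ or $C_p\rtimes C_m$ produces an exceptional place of an intermediate field.

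If $P$ is not cyclic, it has a quotient $C_p\times C_p$. Suppose that $P$ is cyclic and $m=[N_G(P):C_G(P)]\geq2$. By the Schur--Zassenhaus theorem, $N_G(P)=P\rtimes H$ with $p\nmid\#H$, and the quotient of this group by $P^pC_H(P)$ is $C_p\rtimes C_m$. So Proposition \ref{prop:local} proves (a), (d), and the statement about semistable curves.

For (b) and (c) we replace $K$ by $F^P$, so that $G=P$. We show that exceptional places persist in towers.

\begin{lemma}\label{lem:persist}
Let $K\subset L\subset F_0\subseteq F$, where $F_0/K$ is a $C_p\times C_p$-extension, $[L:K]=p$, and $\Gal(F/L)$ is not cyclic. If $v$ is exceptional for $F_0/K$, then the place of $L$ above $v$ is exceptional for some $C_p\times C_p$-extension of $L$.
\end{lemma}
\begin{proof}
The map $\lambda_{F/K}$ is onto by Lemma \ref{lem:descent}, and the bijection $\lambda_{F_0/K}$ factors through it. So $\lambda_{F/K}$ is bijective, and $Q_v(F/K)=Q_v(F_0/K)\neq0$. In the same way, $\lambda_{F/L}$ is bijective, and $Q_v(F/L)=Q_v(F_1/L)$ for any $C_p\times C_p$-extension $F_1/L$ in $F$.

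Now $\lambda_{F/L}$ is the composite of $\lambda_{F/K}$ with the direct sum of the maps $Q_w(F/K)\to Q_w(F/L)$ induced by inclusion. So each of these is bijective, and $Q_v(F_1/L)\neq0$. Apply Corollary \ref{cor:sum} to $F_1/L$.
\end{proof}

In case (b), $G$ has a proper subgroup $C_5\times C_5$, and hence a non-cyclic maximal subgroup. Let $L$ be its fixed field, and choose $F_0\supset L$ and $v$ as in the lemma. By Proposition \ref{prop:local}, $E$ has type II at $v$, and $v$ ramifies in $L$. So $E/L$ has type II$^*$ above $v$, and that place cannot be exceptional. This contradicts the lemma.

In case (c), no maximal subgroup of $G$ is cyclic. Fix $F_0$ and an exceptional place $v$ for $F_0/K$. The lemma applies to every $L\subset F_0$ of degree $p$. If the reduction at $v$ is multiplicative, then by Proposition \ref{prop:local} $v$ is inert in some $L$. There the reduction becomes split, a contradiction.

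So the reduction is additive and $v\nmid p$. Then $E(K_v)[p]\neq0$, and every cyclic extension of $K_v$ of degree $p$ is one of the $L_v$, since $K_v^\times/K_v^{\times p}$ has order at most $p^2$.

If $p=3$, then $\mu_3\subset K_v$, so $[K_v(E[3]):K_v]$ divides $3$. By Raynaud's criterion \cite[IX, 4.7]{SGA}, $E$ is semistable over $K_v(E[3])$, and hence over some $L_v$. This contradicts the lemma and Proposition \ref{prop:local}.

If $p=2$, then the Tamagawa number is even, so the type is I$_n^*$ with $n\geq0$, III or III$^*$. For I$_n^*$, the reduction becomes good or split multiplicative over some $L_v$, again a contradiction. For III and III$^*$, the group $A(K_v)$ has order $2$, and $K_v(E[2])$ is one of the $L_v$. The rational point of order $2$ is the norm of either of the other two. So $Q_v(L/K)=0$, contrary to Lemma \ref{lem:layer}(1). This proves Theorem \ref{thm:main}.\qed

\section{Extensions without Selmer growth}

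\subsection{Two lemmas}
The first lemma is a variant of the comparison of local conditions for twists in \cite{Kra} and \cite[\S5]{MR07}. The second, like the choice of places in \S\ref{sec:iff}, adapts the method of \cite{MR18}.

\begin{lemma}\label{lem:cyclic}
Let $L/K$ be cyclic of degree $p$, and suppose that $E(K)[p]=0$. If $\lambda_{L/K}$ is bijective, then $S(L)=S(K)$.
\end{lemma}
\begin{proof}
Let $\sigma$ generate $\Gal(L/K)$. Let $R$ be the Weil restriction of $E$ from $L$ to $K$, and let $B$ be the kernel of the norm $R\to E$. The abelian variety $B$ has an action of $\Z[\zeta_p]$, with $\zeta_p$ acting as $\sigma$. The kernel of $\phi=\sigma-1$ on $B$ is the diagonal copy of $E[p]$.

Let $x\in H^1(K,E[p])$ lie in the $\phi$-Selmer group of $B$. It vanishes in each $H^1(K_v,B)$, so also in $H^1(K_v,R)=H^1(L_v,E)$. By Lemma \ref{lem:descent}, $x\in S(L)^\sigma=S(K)$. Thus $x$ is locally the Kummer image of points $x_v\in E(K_v)$. The Kummer sequence of $E$ maps to $0\to B\to R\to E\to0$, so the image of $x$ in $H^1(K_v,B)$ is the coboundary of $x_v$. Hence each $x_v$ is a norm. So $\lambda_{L/K}(x)=0$, and $x=0$.

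Since $p$ is a unit times $\phi^{p-1}$, it follows that $S^p(B/K)=0$. The endomorphism $\sigma-1$ of $R$ factors through $B$, so it kills $S^p(R/K)=S(L)$. Therefore $S(L)=S(L)^\sigma=S(K)$.
\end{proof}

Let $\Sigma_0$ be a finite set of places containing those that are archimedean, bad, or above $p$. Call $v\notin\Sigma_0$ \emph{silent} if $E(K_v)[p]=0$. At such a place, $Q_v$ vanishes for every layer of every Galois $p$-extension.

\begin{lemma}\label{lem:GW}
Suppose that either $p$ is odd and some Galois element acts on $E[p]$ as $-1$, or $p^n=2$ and $E(K)[2]=0$. Let $\chi_v\colon K_v^\times\to\Z/p^n\Z$, $v\in\Sigma_0$, be characters, with $\sum_v\chi_v(\Delta)=0$ if $p=2$. Then they are the local components of a character $\Gal(\bar K/K)\to\Z/p^n\Z$ that ramifies outside $\Sigma_0$ only at silent places.
\end{lemma}
\begin{proof}
By Poitou--Tate duality, it suffices to show that $\sum_v\chi_v(a)=0$ for all $a\in K^\times/K^{\times p^n}$ that are unramified outside $\Sigma_0$ and trivial at all silent places. Let $\Gamma=\Gal(\bar K/K(\mu_{p^n}))$. By Chebotarev's theorem, the Kummer character of such an $a$ kills every $g\in\Gamma$ with $E[p]^g=0$. For $p=2$ these elements generate $\Gal(\bar K/K(\sqrt\Delta))$, so $a\in\{1,\Delta\}$.

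For odd $p$, a suitable power $\tau$ of the given element lies in $\Gamma$ and acts as $-1$. Each $g\in\Gamma$ has determinant $1$ on $E[p]$, so one of $g$ and $\tau g$ has no non-zero fixed vector. So the Kummer character is trivial. Since $H^1(K(\mu_{p^n})/K,\mu_{p^n})=0$ for odd $p$, we get $a=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}\label{sec:iff}
(1) A non-cyclic $G$ has a quotient $C_p\times C_p$. So it forces growth by Corollary \ref{cor:sum} and Proposition \ref{prop:local}. For $p=5$ we use here that $\Q_5$ has no totally ramified $C_5\times C_5$-extension.

Now let $G$ be cyclic of order $p^n>1$, and put $K_1=K(E[p],\mu_{p^n})$. As $\mathrm{SL}_2(\F_p)$ is perfect, it equals $\Gal(K_1/K(\mu_{p^n}))$. Its element $-1$ is central in $\Gal(K_1/K)$, so $H^1(K_1/K,E[p])=0$. Hence a cocycle $x$ representing a non-zero class in $S(K)$ maps $\Gal(\bar K/K_1)$ onto the irreducible module $E[p]$. We can therefore find $\tau$ that fixes $\mu_{p^n}$, acts on $E[p]$ as a non-trivial unipotent, and satisfies $x(\tau)\notin(\tau-1)E[p]$.

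By Chebotarev's theorem, there is a good place $v\nmid p$ with $\mu_{p^n}\subset K_v$ such that $E(K_v)/pE(K_v)$ has dimension $1$ and is generated by $x$. Repeating this with $x$ in the kernel of the previous localisations, we find such places $v_1,\dots,v_r$ with
\[
S(K)\cong\bigoplus_i\tilde E(k_{v_i})/p\tilde E(k_{v_i}).
\]
Include the $v_i$ in $\Sigma_0$. Lemma \ref{lem:GW} gives a $G$-extension $F/K$ that is totally ramified at the $v_i$, split at the rest of $\Sigma_0$, and otherwise ramified only at silent places. For each layer $L'/L$ of degree $p$ we have $Q_{v_i}(L'/L)=\tilde E(k_{v_i})/p\tilde E(k_{v_i})$, and all other $Q_v$ vanish. Applying Lemma \ref{lem:cyclic} to the layers in turn gives $S(F)=S(K)$.

(2) By Proposition \ref{prop:local} and \S\ref{sec:first}, every exceptional prime $\ell$ lies in $\Sigma$ and has $Q_\ell=E(\Q_\ell)/E_0(\Q_\ell)$. So if there is an extension without growth, the map is injective by Corollary \ref{cor:sum}.

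Conversely, suppose that the map is injective. Each summand has order $p$, so the map becomes bijective when $\Sigma$ is replaced by a suitable non-empty subset $\Sigma'$. Lemma \ref{lem:GW} applies. Indeed, a subgroup of $\mathrm{GL}_2(\F_3)$ not containing $-1$ meets $\mathrm{SL}_2(\F_3)$ in a group of order $1$ or $3$, and is therefore reducible. Choose cyclic fields $M$ and $L$ of degree $p$ such that the primes of $\Sigma'$ are inert in $M$ and ramified in $L$, the other places of $\Sigma_0$ split in both, and all further ramified primes are silent.

For $p=2$ we modify the choice of $L$ in two ways. First, we require that $\Delta$ is not a norm from $L_\ell$ for $\ell\in\Sigma'$. This is possible with $L_\ell$ ramified, because $\Delta$ is a non-square of even valuation. Second, as $\Delta$ is not a square in $\Q$, there is a place $v_0\in\Sigma_0\setminus\Sigma$ at which it is negative or has odd valuation. If the condition $\sum_v\chi_v(\Delta)=0$ demands it, we make $L_{v_0}$ complex or unramified quadratic, respectively. This creates no norm cokernel, since $E(\mathbb R)$ is connected in the first case and the Tamagawa number is odd in the second.

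Put $F=LM$. The groups $Q_v(M/\Q)$ and $Q_v(F/M)$ vanish for $v\notin\Sigma'$. We claim that for $\ell\in\Sigma'$ both are identified with $E(\Q_\ell)/E_0(\Q_\ell)$. For $p=2$ this is Lemma \ref{lem:nonsplit}. For $p=3$ the type is IV or IV$^*$, and $A(M_\ell)=A(\Q_\ell)$ has order $3$, so it is killed by $N_{M/\Q}$. Over $F_\ell$ the reduction is good, and a generator $\sigma$ of $\Gal(F_\ell/M_\ell)$ acts on the reduced curve as an automorphism of order $3$. So $1+\sigma+\sigma^2$ kills $A(F_\ell)$, which proves the claim. Two applications of Lemma \ref{lem:cyclic} give $S(F)=S(M)=S(\Q)$.\qed

\subsection{Verification of Example \ref{ex:counter}}\label{sec:examples}
The three curves have conductors $57$, $392$ and $225$. By Cremona's tables \cite{Cre}, each has rank $1$, trivial torsion, and analytic order of $\sha$ equal to $1$. The twist of the third by $-15$ has conductor $225$ and rank $0$, and its torsion and analytic order of $\sha$ are prime to $5$. In each case $E[p]$ is irreducible. The $p$-part of the Birch and Swinnerton-Dyer formula holds for curves of analytic rank at most $1$ and conductor below $5000$ with irreducible $E[p]$ (\cite[Theorem 1.2]{Mil}; see also \cite{LW}). So $\dim S^p(E/\Q)=1$ for the three curves, and the twist has trivial $5$-Selmer group.

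The first curve has $\Delta=-3^2\cdot19$ and non-split reduction at $3$, where $(2,1)$ reduces to the singular point. The prime $5$ is silent, as $\#\tilde E(\F_5)=9$. Take $M=\Q(\sqrt5)$ and $L=\Q(\sqrt{-3})$, and note that $\Delta$ is not a norm from $L_3$.

The second curve has $\Delta=2^4\cdot7^4$, type III at $2$, and type IV at $7$, where $(0,7)$ reduces to the singular point. The prime $13$ is silent, as $\#\tilde E(\F_{13})=20$. Take for $M$ and $L$ the cubic fields of conductors $13$ and $7$.

In these two cases the prime $\ell=3$, respectively $7$, is inert in $M$. All $Q_v$ with $v\neq\ell$ vanish, by \eqref{eq:unr} and, for the first curve, the connectedness of $E(\mathbb R)$. So the last paragraph of \S\ref{sec:iff} applies with $\Sigma'=\{\ell\}$.

Write the third curve as $y^2=x^3+\frac54$. It has potentially good reduction everywhere, so all its Tamagawa numbers are prime to $5$. At $5$ it is potentially supersingular with $\delta=2$, and the point $(-1,\frac12)$ has $z=2u$ in the notation of \S\ref{sec:ss}.

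For the last row of the table, let $M=\Q(\sqrt{-15})$, so that $S(M)=S(\Q)$. The class number of $M$ is $2$, and its ring class field of conductor $5$ has degree $10$ over $M$. The quintic subextension $F/M$ is dihedral over $\Q$ and ramified only above $5$, with break $1$. There $\eps_M=\frac13$ and $\eps_F=\frac23$. By Lemma \ref{lem:ss}, $Q_5(F/M)=A(M_5)/A^+(M_5)$, which has order $5$ and is generated by $(-1,\frac12)$. So $S(F)=S(\Q)$ by Lemma \ref{lem:cyclic}.

Finally, let $K=\Q(\sqrt{-3})$. The curve is $3$-isogenous to its twist by $-3$, so $E(K)[5]=0$ and $\rk E(K)=\dim S(K)=2$. The prime $5$ is inert in $K$. The maximal $5$-extension $F$ of $K$ in the ray class field modulo $25$ has group $G=C_5\times C_5$. It is totally ramified at $5$ and unramified elsewhere. Each of its six quintic subextensions $L/K$ has break $1$, with $\eps_K=\frac16$ and $\eps_L=\frac56$. By Lemma \ref{lem:ss},
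\[
Q_5(L/K)=A(K_5)/A^+(K_5)\cong\F_{25},
\]
and this is spanned by $(-1,\frac12)$ and $(-\zeta_3,\frac12)$. So Lemma \ref{lem:cyclic} gives $S(L)=S(K)$. Hence $\rk E(L)=2$ and $\sha(E/L)[5]=0$.

Every character of $G$ factors through some $\Gal(L/K)$, so the $5^\infty$-Selmer group of $E/F$ has corank $2$. It follows that $\sha(E/F)[5^\infty]$ is finite and that $E(F)\otimes\Z_5=E(K)\otimes\Z_5$. Under these conditions, \cite[Theorem 2.3]{DD} and the regulator computation of \cite[\S2]{Bar} apply to the Brauer relation $\sum_Hn_HH=1-\sum_{\#U=5}U+5G$. They give
\[
\ord_5\prod_H\Big(\#\sha(E/F^H)[5^\infty]\prod_wc_w\,|\omega/\omega_w|_w\Big)^{n_H}=\ord_5\prod_H(\#H)^{2n_H}=8.
\]
Here $w$ runs over the finite places of $F^H$, $c_w$ is the Tamagawa number, $\omega_w$ is a minimal differential at $w$, and $\omega$ is the minimal differential of $E/\Q$. Above $5$, the discriminant of our equation has valuation $2$ in $K$, $10$ in each $L$, and $50$ in $F$. So the only local factor with non-zero $5$-adic valuation comes from $F$, and it equals $25^{\lfloor50/12\rfloor}=5^8$. Therefore $\sha(E/F)[5]=0$, and $S(F)=S(K)$.

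\end{document}
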